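\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\cfl}{\operatorname{CFl}}
\newcommand{\Pl}{\operatorname{Pl}}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Cone}{\operatorname{Cone}}
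\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lT}{\ell_{\mathsf T}}
\newcommand{\Xc}{\mathring X}

\title[Coxeter flag varieties in Kac--Moody type]{Coxeter Flag Varieties for Kac--Moody Groups and Their Parabolic Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a finite-dimensional flag variety, the Pl\"ucker coordinates indexed by the complement of the $c$-noncrossing partitions cut out a complex of toric varieties with an affine paving, by a theorem of Bergeron, Gagnon, Spink and Tewari. We prove this for every Kac--Moody group, symmetrizable or not. The complex $\cfl_c$ is the closure of the set of points that some cocharacter carries from $B$ to $cB$, and it equals the union of the translated Richardson varieties $w^{-1}X^{wc}_w$ exactly when the Weyl group is finite. We also show that its image in any partial flag variety $G/P$ is paved by affine spaces and cut out by Pl\"ucker monomials of degree at most two. Finally, the homotopy type of $\cfl_c$ depends only on the conjugacy class of $c$. The last two results are new in finite type as well.
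\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be the complex Kac--Moody group of a generalized Cartan matrix of size $n$, which need not be symmetrizable. Write $B$ and $B^-$ for its standard Borel subgroups, $T$ for their common torus, and $W=\langle s_1,\dots,s_n\rangle$ for the Weyl group. If $W$ is finite then $G/B$ is the flag variety of a reductive group, and otherwise it is an infinite-dimensional ind-variety. In both cases each $w\in W$ indexes an extremal Pl\"ucker coordinate $\Pl_w$, a Schubert cell $\Xc^w=BwB/B$, and an opposite cell $\Xc_w=B^-wB/B$. Their closures $X^v$ and $X_w$ meet in the Richardson variety $X^v_w$ when $w\le_B v$ in Bruhat order.

Fix a Coxeter element $c\in W$. The set $\NC=\NC(W,c)$ of \emph{noncrossing partitions} consists of the prefixes of the shortest factorizations of $c$ into reflections. For finite $W$, Bergeron, Gagnon, Spink and Tewari \cite[Theorems A and B]{BGST1} proved that
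\begin{equation}\label{eq:old}
\bigcup_{w\le_B wc} w^{-1}X^{wc}_w=\bigcap_{w\in W\setminus\NC}\{\Pl_w=0\},
\end{equation}
and that the Schubert cells cut this variety into affine spaces indexed by $\NC$. Their proof matches two counts of components, each equal to the positive $W$-Catalan number. No such count is available when $W$ is infinite, and we will see that \eqref{eq:old} is then always false, because its left side is too small.

To enlarge it, we attach to each cocharacter $\psi$ of $T$ the set
\[
R_\psi=\Big\{z\in G/B \;\Big|\; \lim_{t\to\infty}\psi(t)z=B\ \text{ and }\ \lim_{t\to0}\psi(t)z=cB\Big\}.
\]
If $w\psi$ is regular and dominant, then $R_\psi=w^{-1}(\Xc_w\cap\Xc^{wc})$. Cocharacters outside the Tits cone give new sets. We define the \emph{Coxeter flag variety} by
\[
\cfl_c\coloneqq\overline{\textstyle\bigcup_\psi R_\psi}\subseteq G/B.
\]
For finite $W$ this is the variety \eqref{eq:old}.

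For $u\in\NC$, let $N(u)$ be the set of positive real roots $\beta$ with $s_\beta u<_Bu$ and $s_\beta u\in\NC$. Let $\supp(u)$ index the simple reflections in a reduced word for $u$, and call $u$ \emph{fully supported} if all of them occur.

\begin{maintheorem}[Section~\ref{sec:vanishing}]\label{thm:A}
For every Kac--Moody group and every Coxeter element,
\[
\cfl_c=\bigcap_{w\in W\setminus\NC}\{\Pl_w=0\}=\bigsqcup_{u\in\NC}\Xc^u_{\NC},
\qquad\text{where}\qquad
\Xc^u_{\NC}=\cfl_c\cap\Xc^u\cong\bigoplus_{\beta\in N(u)}\CC_\beta .
\]
This is a $T$-stable affine paving, and $N(u)$ consists of $|\supp(u)|$ linearly independent roots. The irreducible components of $\cfl_c$ are the cell closures $X^u_{\NC}$ with $u$ fully supported. Each is a $T$-orbit closure of dimension $n$.
\end{maintheorem}

We next pass to $G/P$, where $P=P_I$ is any standard parabolic subgroup. Let $\pi\colon G/B\to G/P$ be the projection and put $\cfl^P_c\coloneqq\pi(\cfl_c)$. The Schubert cells $\Xc^x$ and Pl\"ucker coordinates $\Pl_x$ of $G/P$ are indexed by cosets $x\in W/W_I$. We call $x$ \emph{noncrossing} if it meets $\NC$. An \emph{edge} is a pair $\{x,s_\beta x\}$ of distinct cosets, and it is \emph{noncrossing} if $u,s_\beta u\in\NC$ for some $u\in x$. Let $\lambda_I$ be the sum of the fundamental weights $\omega_i$ with $i\notin I$.

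\begin{maintheorem}[Section~\ref{sec:parabolic}]\label{thm:B}
For every $G$, $P$ and $c$, the set $\cfl^P_c$ is the common vanishing locus of
\begin{itemize}
\item the coordinates $\Pl_x$ for the cosets $x$ that are not noncrossing, and
\item the products $\Pl_x\Pl_y$ for the edges $\{x,y\}$ that are not noncrossing.
\end{itemize}
For a noncrossing coset $x$, the set $x\cap\NC$ has a Bruhat minimum $u_x$, and $\pi$ maps $\Xc^{u_x}_{\NC}$ isomorphically onto $\cfl_c^P\cap\Xc^x$. These cells form an affine paving of $\cfl^P_c$. The dimension of the cell indexed by $x$ is the number of simple roots occurring in $\lambda_I-x\lambda_I$.
\end{maintheorem}

The third result identifies the sets $R_\psi$ and determines the exact range of \eqref{eq:old}. In Definition~\ref{def:cone} we attach to each fully supported $u\in\NC$ an open cone $K_u$, given by $n$ linearly independent root inequalities.

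\begin{maintheorem}[Section~\ref{sec:components}]\label{thm:C}\leavevmode
\begin{enumerate}
\item If $\psi\in K_u$, then $R_\psi$ is the open $T$-orbit of $X^u_{\NC}$. If $\psi$ lies in no $K_u$, then $R_\psi$ is empty.
\item The union $\bigcup_{w\le_Bwc}w^{-1}X^{wc}_w$ is contained in $\cfl_c$, with equality if and only if $W$ is finite.
\end{enumerate}
\end{maintheorem}

The equations also let us compare different Coxeter elements.

\begin{maintheorem}[Section~\ref{sec:change}]\label{thm:D}
Let $c$ and $c'=wcw^{-1}$ be Coxeter elements.
\begin{enumerate}
\item If $w\in W_I$, then $\cfl^P_{c'}=w\cfl^P_c$. In particular, if the Dynkin diagram is a tree and $P$ is maximal, then all the $\cfl^P_c$ are translates of each other.
\item The spaces $\cfl_c$ and $\cfl_{c'}$ are homotopy equivalent.
\end{enumerate}
\end{maintheorem}

All equalities above are equalities of sets. Remark~\ref{rem:nonreduced} shows that the equations of Theorem~\ref{thm:A} define a nonreduced scheme already in type $\mathrm A_3$. We have not settled the following.

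\begin{question}
What are generators for the ideal of $\cfl^P_c$? Are the components of $\cfl_c$ normal when $W$ is infinite?
\end{question}

\subsection{Finite type}
For $G=\mathrm{GL}_{n+1}$ and $c=s_n\cdots s_1$, the variety $\cfl_c$ is the quasisymmetric flag variety of \cite{BGNST}. For this $c$ and maximal $P$, Theorem~\ref{thm:B} gives the equations and paving of the quasisymmetric Grassmannian found in \cite{BGST2}, and we modeled its statement on that paper. Apart from this case and $P=B$, we know of no earlier form of Theorem~\ref{thm:B}. Theorem~\ref{thm:C}(1) is the counterpart of \cite[Theorem C]{BGST1}, with the $K_u$ in the role of the Cambrian cones of Reading and Speyer \cite{RS}. Theorem~\ref{thm:D}(2) strengthens the isomorphism of cohomology rings in \cite[Theorem D]{BGST1} to a homotopy equivalence.

\subsection{Twisted lengths}
A maximal chain in a Bruhat interval $[w,wc]$ has $n$ steps, so it yields a shortest reflection factorization of $c$. This observation is used in \cite{BGST1,DSBW}. We apply it to Dyer's twisted length functions \cite{Dy92}, which make sense for every linear functional on the roots; see \cite{BD} for the related decompositions of Kac--Moody groups. Varying the functional gives all the combinatorics that we need. Parts of that combinatorics are known for finite $W$, by Biane and Josuat-Verg\`es \cite{BJV}, and in symmetrizable type through hereditary algebras; see Hubery and Krause \cite{HK}. Our proofs use neither of these, nor the finite case of Theorem~\ref{thm:A}. A different Kac--Moody question, about the untranslated varieties $X_w^{wc}$, is raised by Knutson, Sanchez and Sherman-Bennett \cite[\S7]{KSSB}.

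\subsection{Paper structure}
Sections~\ref{sec:comb} and~\ref{sec:geom} collect preliminaries. Section~\ref{sec:twisted} determines the sets $N(u)$. Sections~\ref{sec:vanishing}--\ref{sec:change} prove Theorems~\ref{thm:A}--\ref{thm:D} in order, and Appendix~\ref{app} contains examples.

\section{Combinatorial preliminaries}\label{sec:comb}

\subsection{Roots and paths}
Our reference for Kac--Moody theory is \cite{Kum}. Let $\EE=\RR\otimes\operatorname{Char}(T)$. The simple roots $\alpha_i\in\EE$ are linearly independent, and there are characters $\omega_i$ with $\langle\omega_i,\alpha_j^\vee\rangle=\delta_{ij}$. A \emph{functional} is an element of $\EE^*$. A \emph{root} is a real root unless we say otherwise, and $\Phi=\Phi^+\sqcup\Phi^-$ is the set of roots. Fix a cocharacter $\rho^\vee$ that is positive on $\Phi^+$, and put $\lambda=\sum_i\omega_i$.

Number the simple reflections so that $c=s_1\cdots s_n$. For $J\subseteq[n]$, let $V_J$ be the span of the $\alpha_j$ with $j\in J$, let $W_J$ be the standard parabolic subgroup, and let $c_J$ be the subword of $c$ on $J$. Put $V=V_{[n]}$. The reflection in a root of $V_J$ lies in $W_J$. Everything in this section and in Section~\ref{sec:twisted} also applies to $(W_J,c_J,V_J)$, acting on the same space $\EE$.

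For $a,b\in W$ consider the finite set
\[
D(a,b)\coloneqq a\Phi^+\cap b\Phi^-=-D(b,a).
\]
Since $W$ preserves the sign of an imaginary root, every real or imaginary root in the cone $\Cone(D(a,b))$ belongs to $D(a,b)$. We have
\begin{equation}\label{eq:theta}
D(\id,c)=\{\theta_1,\dots,\theta_n\},\qquad \theta_i=s_1\cdots s_{i-1}\alpha_i=\omega_i-c\omega_i,\qquad s_{\theta_i}c=c_{[n]\setminus i}.
\end{equation}

A \emph{path} is a sequence $a_0,\dots,a_m$ in $W$ with $a_i=s_{\beta_i}a_{i-1}$. Its \emph{labels} are the roots $\beta_i$, with signs chosen so that $\beta_i\in a_{i-1}\Phi^+$. For dominant $\nu$, the difference $a_{i-1}\nu-a_i\nu$ is a nonnegative multiple of $\beta_i$, and it is nonzero for $\nu=\lambda$. Reversing a path negates its labels. A path is \emph{$f$-positive} if the functional $f$ is positive on all its labels.

\subsection{Reflection subgroups}
For a subspace $V'\subseteq V$, let $W(V')$ be generated by the $s_\beta$ with $\beta\in\Phi\cap V'$. Given $a\in W$, call $\gamma\in a\Phi^+\cap V'$ \emph{$a$-simple} if $D(a,s_\gamma a)\cap V'=\{\gamma\}$. We use the theorem of Deodhar and Dyer, conjugated by $a$.

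\begin{fact}[\cite{Deo,Dy90}]\label{fact:sub}
The reflections in the $a$-simple roots are Coxeter generators of $W(V')$. For these generators, the left inversions of $y\in W(V')$ are the $s_\beta$ with $\beta\in D(a,ya)\cap V'$.
\end{fact}

Thus if $y=r_1\cdots r_m$ is a reduced word, with $r_i$ the reflection in the $a$-simple root $\gamma_i$, then
\begin{equation}\label{eq:word}
D(a,ya)\cap V'=\{\beta_1,\dots,\beta_m\},\qquad \beta_i=r_1\cdots r_{i-1}\gamma_i ,
\end{equation}
and $a,\,r_1a,\,r_1r_2a,\dots,ya$ is a path with labels $\beta_1,\dots,\beta_m$.

Distinct $a$-simple roots $\gamma,\gamma'$ satisfy $\langle\gamma,\gamma'^\vee\rangle\le0$. Otherwise $s_{\gamma'}\gamma=\gamma-p\gamma'$ with $p>0$ would be a second root of $a\Phi^+\cap V'$ that $s_\gamma$ sends into $a\Phi^-$. Hence if the $\gamma_i$ in \eqref{eq:word} are distinct, then every $\beta_i$ lies in $\Cone(\gamma_1,\dots,\gamma_m)$.

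\subsection{Noncrossing partitions}
Let $\lT(w)$ be the least number of reflections with product $w$, and let $\Mov(w)=(1-w)\EE$. Then $\Mov(ab)\subseteq\Mov(a)+\Mov(b)$, and $\Mov(c)=V$ by \eqref{eq:theta}. So $\lT(c)=n$ and
\[
\NC=\{u\in W\mid \lT(u)+\lT(cu^{-1})=n\}.
\]
For $u\in\NC$ put $V^-_u=\Mov(u)$ and $V^+_u=\Mov(cu^{-1})$.

\begin{lem}\label{lem:split}
Let $u\in\NC$ and $k=\lT(u)$. Then $V=V_u^-\oplus V_u^+$. The roots of a shortest reflection factorization of $u$ form a basis of $V^-_u$, and likewise for $cu^{-1}$ and $V^+_u$. If $s_\beta u\in\NC$, then either $\lT(s_\beta u)=k-1$ and $\beta\in V^-_u$, or $\lT(s_\beta u)=k+1$ and $\beta\in V^+_u$.
\end{lem}
\begin{proof}
We have $V\subseteq V^-_u+V^+_u$, and the summands lie in the spans of $k$ and $n-k$ roots. This gives the first two claims. By parity $\lT(s_\beta u)=k\pm1$. Accordingly $s_\beta$ is a factor in a shortest factorization of $cu^{-1}$ or of $u$.
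\end{proof}

\section{Geometric preliminaries}\label{sec:geom}

\subsection{Moment polytopes}
We take the following from \cite[Chapters 6 and 7]{Kum}. There is a $G$-equivariant injection of $G/P$ into the projectivization of the maximal integrable module $L(\lambda_I)$ of highest weight $\lambda_I$. It is a morphism on each Schubert variety, and these are projective. The coordinate on the line of weight $x\lambda_I$ is $\Pl_x$. The \emph{weights of $z\in G/P$} are the weights of the nonzero components of a vector representing $z$. Their convex hull is the \emph{moment polytope} $\mu(z)$, of dimension $\dim Tz$.

Each root $\beta$ has a root subgroup $U_\beta=\{e_\beta(p)=\exp(pE_\beta)\mid p\in\CC\}$. Applying $e_\beta(p)$ to a weight vector adds terms whose weights are larger by positive multiples of $\beta$. For $x\in W/W_I$ let $\Inv(x)=\{\beta\in\Phi^+\mid\langle x\lambda_I,\beta^\vee\rangle<0\}$. For any order on this set, the map
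\begin{equation}\label{eq:cell}
\bigoplus_{\beta\in\Inv(x)}\CC_\beta\longrightarrow\Xc^x,\qquad (p_\beta)\longmapsto\prod_\beta e_\beta(p_\beta)\,xP
\end{equation}
is a $T$-equivariant isomorphism. The closure of $U_\beta xP$ is a projective line with fixed points $xP$ and $s_\beta xP$. For $P=B$ we have $\Inv(w)=D(\id,w)$.

The next statement is standard in finite type \cite{GS}. Part (4) is the extreme ray argument of \cite[\S9]{BGST1}.

\begin{fact}\label{fact:moment}
Let $z\in G/P$.
\begin{enumerate}
\item For a cocharacter $\psi$, we have $\lim_{t\to\infty}\psi(t)z=xP$ if and only if $\psi$ is maximized on $\mu(z)$ only at $x\lambda_I$.
\item The vertices of $\mu(z)$ are the $x\lambda_I$ with $\Pl_x(z)\ne0$, and this holds exactly when $xP\in\overline{Tz}$.
\item Every edge of $\mu(z)$ joins $x\lambda_I$ to $s_\beta x\lambda_I$ for some $x$ and some root $\beta$.
\item If $z\in\Xc^x$, then each root with $p_\beta\neq0$ in \eqref{eq:cell} lies in the cone spanned by the $\gamma\in\Inv(x)$ with $\Pl_{s_\gamma x}(z)\ne0$.
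\end{enumerate}
\end{fact}
\begin{proof}
The limit in (1) keeps the components of $z$ on the face where $\psi$ is maximal. If this face is a vertex, the limit is $T$-fixed and so is some $xP$. Conversely $x\lambda_I$ is a vertex of the convex hull of all weights of $L(\lambda_I)$. This gives (1) and (2). If the face is an edge, the limit has a one-dimensional orbit. No two positive roots are proportional, so this orbit lies on a coordinate axis of \eqref{eq:cell}, giving (3). For (4), let $\gamma$ be an extreme generator of the pointed cone spanned by $\{\beta\mid p_\beta\ne0\}$. Some cocharacter vanishes on $\gamma$ and is negative on the other generators. Hence $e_\gamma(p_\gamma)xP\in\overline{Tz}$, and so $s_\gamma xP\in\overline{Tz}$.
\end{proof}

For $z\in G/B$ we name the vertex $w\lambda$ by $w$. A walk along edges of $\mu(z)$ is then a path, and it is $f$-positive exactly when $f$ strictly decreases along it. The \emph{tangent cone} $\Cone(\mu(z)-u\lambda)$ at a vertex $u$ is spanned by the $\gamma\in u\Phi^-$ for which $\{u,s_\gamma u\}$ is an edge of $\mu(z)$. We often use that if $f$ is maximized on a polytope only at $u$, then every vertex is reached from $u$ by edges along which $f$ strictly decreases.

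\begin{lem}\label{lem:tangent}
If $u,v$ are vertices of $\mu(z)$ for $z\in G/B$, and $\nu$ is dominant, then $v\nu-u\nu$ lies in the tangent cone at $u$.
\end{lem}
\begin{proof}
If $f$ is maximized only at $u$, there is an $f$-positive path from $u$ to $v$, so $f(v\nu-u\nu)\le0$. Such $f$ are dense in the polar of the tangent cone.
\end{proof}

\subsection{Strongly closed sets}
As in \cite{BGST1}, a set $N\subseteq D(a,b)$ is \emph{strongly closed} if $\Cone(N)\cap\Phi=N$. Suppose that $N$ is strongly closed and linearly independent. No sum of two elements of $N$ is a real or imaginary root, so the $E_\beta$ with $\beta\in N$ commute. Hence $U_N=\prod_{\beta\in N}U_\beta$ acts on $G/B$ as an abelian group. Put $g_N=\prod_{\beta\in N}e_\beta(1)$. By linear independence,
\[
Y\coloneqq\overline{U_N\,bB}=\overline{T\,g_NbB}.
\]
Since $Y$ is closed and $U_N$-stable,
\begin{equation}\label{eq:descend}
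wB\in Y\ \text{ and }\ \beta\in N\cap w\Phi^-\quad\Longrightarrow\quad s_\beta wB\in Y .
\end{equation}

\begin{lem}\label{lem:boolean}
In \eqref{eq:word}, suppose that $\gamma_1,\dots,\gamma_m$ are linearly independent. Put $N=\{\beta_1,\dots,\beta_m\}$ and $z=g_N\,yaB$. Then the vertices of $\mu(z)$ are the elements $wa$ with $w$ a subword of $r_1\cdots r_m$, and
\[
\mu(z)\subseteq a\lambda-\Cone(\gamma_1,\dots,\gamma_m).
\]
\end{lem}
\begin{proof}
The set $N=D(a,ya)\cap V'$ is strongly closed, and it is linearly independent by triangularity. Every subword is reduced, as its letters are distinct. To reach a subword, delete the unwanted letters from right to left. Deleting $r_j$ is then left multiplication by the inversion $s_{\beta_j}$, so every subword gives a vertex by \eqref{eq:descend}.

Conversely, $\mu(z)\subseteq ya\lambda+\Cone(N)$. So its edges have directions in $V'$, and $a\rho^\vee$ is minimized only at $ya$. Each vertex is therefore reached from $ya$ by steps from $wa$ to $s_\beta wa$ with $\beta\in D(a,wa)\cap V'$. By the strong exchange property in $W(V')$, each step deletes a letter of $w$. Finally, the path from $a$ to $wa$ given by a subword has labels in $\Cone(\gamma_1,\dots,\gamma_m)$, which proves the containment.
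\end{proof}

\section{Noncrossing partitions via twisted lengths}\label{sec:twisted}

In this section we describe $N(u)$. For $u\in\NC$ define
\[
N^-_u\coloneqq D(\id,u)\cap V_u^-\qquad\text{and}\qquad N^+_u\coloneqq D(c,u)\cap V^+_u .
\]

\begin{thm}\label{thm:N}
Let $u\in\NC$.
\begin{enumerate}
\item The set $N^-_u\sqcup N^+_u$ is a basis of $V$, and $N(u)=N^-_u\sqcup(N^+_u\cap\Phi^+)$.
\item If $\beta\in D(\id,u)$ lies in the cone spanned by $\{\gamma\in u\Phi^-\mid s_\gamma u\in\NC\}$, then $\beta\in N(u)$. In particular $N(u)$ is strongly closed.
\item For $J=\supp(u)$ we have $u\in\NC(W_J,c_J)$ and $|N(u)|=|J|$, and $N(u)$ is unchanged when computed for $(W_J,c_J)$. In particular $N(u)=N^-_u\sqcup N^+_u$ if $u$ is fully supported.
\end{enumerate}
\end{thm}

The proof is at the end of the section. For a functional $f$, put
\[
d_f(a,b)\coloneqq\sum_{\gamma\in D(a,b)}\sgn f(\gamma),\qquad\text{where }\sgn0=0.
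\]
Then $2d_f(a,b)=\sum_{\gamma\in\Phi}(1_{a\Phi^+}-1_{b\Phi^+})(\gamma)\sgn f(\gamma)$, so $d_f$ is additive along paths. For generic $f$, the function $d_f(\id,\cdot)$ is one of Dyer's twisted lengths, and the next lemma is in \cite{Dy92}.

\begin{lem}\label{lem:dyer}
Let $\beta\in a\Phi^+$ with $f(\beta)>0$. Then $d_f(a,s_\beta a)\ge1$. The inequality is strict if, for some root $\gamma\neq\beta$, both $\gamma$ and $-s_\beta\gamma$ lie in $a\Phi^+$ and are $f$-positive.
\end{lem}
\begin{proof}
A root $\gamma$ lies in $D(a,s_\beta a)$ exactly when $\gamma$ and $-s_\beta\gamma$ both lie in $a\Phi^+$. So $-s_\beta$ is an involution of this set, and its only fixed point is $\beta$. The sum $\gamma+(-s_\beta\gamma)$ is a multiple of $\beta$, and it is a positive multiple because $a\rho^\vee$ is positive on it. Hence $f$ is positive on at least one root of each two-element orbit. Each such orbit contributes at least $0$, and $\beta$ contributes $1$.
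\end{proof}

\begin{prop}\label{prop:path}
An $f$-positive path $a_0,\dots,a_m$ from $\id$ to $c$ has $m=n$. Its labels form a basis of $V$, and $a_i\in\NC$, $\lT(a_i)=i$ and $d_f(a_{i-1},a_i)=1$ for all $i$. If such a path exists, then $f$ is positive on $D(\id,c)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:dyer}, $n=\lT(c)\le m\le d_f(\id,c)\le|D(\id,c)|=n$. All the claims follow from equality throughout.
\end{proof}

\begin{lem}\label{lem:words}
Let $u\in\NC$ and $k=\lT(u)$.
\begin{enumerate}
\item A reduced word for $u$ in the $\id$-simple reflections of $W(V^-_u)$ has $k$ letters, whose roots $\gamma_1,\dots,\gamma_k$ form a basis of $V^-_u$. A reduced word for $uc^{-1}$ in the $c$-simple reflections of $W(V^+_u)$ has $n-k$ letters, whose roots $\delta_1,\dots,\delta_{n-k}$ form a basis of $V^+_u$.
\item The sets $N^\pm_u$ are bases of $V_u^\pm$, and $s_\beta u\in\NC$ for every $\beta\in N^-_u\cup N^+_u$.
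\item If $f$ is positive on $N_u^-$ and negative on $N^+_u$, then $f$ is positive on $D(\id,c)$ and vanishes on no root of $D(\id,u)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:split}, $u\in W(V^-_u)$ and $uc^{-1}\in W(V^+_u)$. By \eqref{eq:word}, the two words give a path from $\id$ to $u$ with labels $N^-_u$ and a path from $u$ to $c$ with labels $-N^+_u$. Their concatenation is $f$-positive for every $f$ as in (3). Such $f$ exist: since $V=V^-_u\oplus V^+_u$, we can take $\rho^\vee$ on $V^-_u$ and $-c\rho^\vee$ on $V^+_u$. By Proposition~\ref{prop:path} the two paths have $k$ and $n-k$ steps, and (1) follows from Lemma~\ref{lem:split}.

The labels also give shortest reflection factorizations of $u$ and $cu^{-1}$, so $N^\pm_u$ are bases. Deleting one factor shows that $\lT(s_\beta u)=k-1$ for $\beta\in N^-_u$, and that $\lT(cu^{-1}s_\beta)=n-k-1$ for $\beta\in N^+_u$. In both cases $s_\beta u\in\NC$.

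For every $f$ as in (3), Proposition~\ref{prop:path} shows that $f$ is positive on $D(\id,c)$ and that $d_f(\id,u)=k$. Suppose that $f$ vanishes on a root of $D(\id,u)$. For small $\epsilon>0$, the functional $f+\epsilon\rho^\vee$ still satisfies the hypothesis of (3), but it gives a larger value of $d(\id,u)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
For $p,q>0$, let $f_{p,q}$ equal $-p\,u\rho^\vee$ on $V^-_u$ and $q\,u\rho^\vee$ on $V^+_u$. Since $N^\pm_u\subseteq u\Phi^-$, Lemma~\ref{lem:words}(3) applies to $f_{p,q}$.

If $\beta\in D(\id,u)\cap V^+_u$, then $f_{1,1}(\beta)<0$, so $\beta\notin D(\id,c)$. Thus $\beta\in c\Phi^+$, which gives $\beta\in N^+_u$. With Lemmas~\ref{lem:split} and~\ref{lem:words}(2) we obtain
\[
N(u)\subseteq D(\id,u)\cap(V^-_u\cup V^+_u)\subseteq N^-_u\sqcup(N_u^+\cap\Phi^+)\subseteq N(u).
\]
These sets are therefore equal, and (1) follows.

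In (2), Lemma~\ref{lem:split} lets us write $\beta=\beta^-+\beta^+$ with $\beta^\pm\in\Cone(u\Phi^-\cap V^\pm_u)$. If both summands were nonzero, $u\rho^\vee$ would be negative on both, and $f_{p,q}(\beta)$ would vanish for suitable $p,q$. This contradicts Lemma~\ref{lem:words}(3). So $\beta\in V_u^-\cup V^+_u$, and hence $\beta\in N(u)$.

For (3), suppose that $\beta\in N^+_u$ is negative. Then $-\beta\in D(\id,c)$, so $-\beta=\theta_i$ for some $i$. Put $k=\lT(u)$. The identity $c_{[n]\setminus i}=(s_\beta cu^{-1})\,u$ writes $c_{[n]\setminus i}$ as a product of $(n-k-1)+k$ reflections. Their roots must span $\Mov(c_{[n]\setminus i})=V_{[n]\setminus i}$, so $u\in\NC(W_{[n]\setminus i},c_{[n]\setminus i})$. Repeating this, we reach a set $J$ such that $u\in\NC(W_J,c_J)$ and the corresponding set $N_u^+$ is positive. By (1), the set $N_J(u)$ computed for $(W_J,c_J)$ has $|J|$ elements. Since $cc_J^{-1}$ is a product of $n-|J|$ reflections, $\NC(W_J,c_J)\subseteq\NC$. Therefore
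\[
N_J(u)\subseteq N(u)\subseteq V_{\supp(u)}\subseteq V_J .
\]
As $N(u)$ is linearly independent, $N_J(u)=N(u)$ and $J=\supp(u)$.
\end{proof}

\section{Pl\"ucker vanishing}\label{sec:vanishing}

For $\mathcal A\subseteq W$ let $\PV_{\mathcal A}=\bigcap_{w\notin\mathcal A}\{\Pl_w=0\}$. It is closed and $T$-stable, and it consists of the $z$ such that all vertices of $\mu(z)$ lie in $\mathcal A$.

We say that $z$ \emph{flows from $a$ to $b$ along $f$} if $f$ is maximized on $\mu(z)$ only at $a$ and minimized only at $b$. By Fact~\ref{fact:moment}(1), $R_\psi$ is the set of points flowing from $\id$ to $c$ along $\psi$. For fixed $z$ the condition is open in $f$, so $f$ can always be replaced by a cocharacter.

\begin{defn}\label{def:cone}
For $u\in\NC$ put
\[
\Xc^u_{\NC}\coloneqq U_{N(u)}\,uB/B,\qquad z_u\coloneqq g_{N(u)}uB,\qquad X^u_{\NC}\coloneqq\overline{\Xc^u_{\NC}}=\overline{Tz_u}.
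\]
If $u$ is fully supported, then with the roots of Lemma~\ref{lem:words}(1) we put
\[
K_u\coloneqq\{f\in\EE^*\mid f(\gamma_i)>0\text{ and }f(\delta_j)<0\text{ for all }i,j\}.
\]
\end{defn}

By Theorem~\ref{thm:N}, $\Xc^u_{\NC}$ is the coordinate subspace of \eqref{eq:cell} indexed by $N(u)$, and it has dimension $|\supp(u)|$. The cone $K_u$ is nonempty because the $\gamma_i$ and $\delta_j$ together form a basis of $V$. Theorem~\ref{thm:A} will follow from the next three results.

\begin{prop}\label{prop:flowNC}
If $z$ flows from $\id$ to $c$, then $z\in\PV_{\NC}$ and $\dim Tz=n$.
\end{prop}
\begin{proof}
If $z$ flows along $f$, every vertex of $\mu(z)$ lies on an $f$-positive path of edges from $\id$ to $c$. Apply Proposition~\ref{prop:path}.
\end{proof}

\begin{prop}\label{prop:cellflows}
Let $u\in\NC$ be fully supported. Then $z_u$ flows from $\id$ to $c$ along $f$ if and only if $f\in K_u$.
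\end{prop}
\begin{proof}
Put $g_\pm=g_{N^\pm_u}$ and $z_\pm=g_\pm uB$. Since $N(u)=N^-_u\sqcup N^+_u$ and $U_{N(u)}$ is abelian,
\[
z_u=g_+z_-=g_-z_+ .
\]
Apply Lemma~\ref{lem:boolean} with $(a,y)=(\id,u)$ and with $(a,y)=(c,uc^{-1})$. It gives
\[
\lambda\in\mu(z_-)\subseteq\lambda-\Cone(\gamma_1,\dots,\gamma_k),\qquad
c\lambda\in\mu(z_+)\subseteq c\lambda-\Cone(\delta_1,\dots,\delta_{n-k}).
\]

Let $f\in K_u$. Then $f$ is maximized on $\mu(z_-)$ only at $\id$. It is negative on $N_u^+\subseteq\Cone(\delta_1,\dots,\delta_{n-k})$, so $g_+$ only adds terms with smaller values of $f$. Hence $f$ is maximized on $\mu(z_u)$ only at $\id$. In the same way, $f$ is minimized on $\mu(z_+)$ only at $c$, and $g_-$ only adds terms with larger values of $f$. So $z_u$ flows from $\id$ to $c$.

Conversely, $z_\pm\in X^u_{\NC}$, so Lemma~\ref{lem:boolean} shows that all $s_{\gamma_i}$ and $s_{\delta_j}c$ are vertices of $\mu(z_u)$. Comparing them with $\id$ and with $c$ forces $f(\gamma_i)>0$ and $f(\delta_j)<0$.
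\end{proof}

If $u$ has support $J$, the same proof, applied with $(W_J,c_J)$ by Theorem~\ref{thm:N}(3), shows that $z_u$ flows from $\id$ to $c_J$. The next lemma restores the missing letters.

\begin{lem}\label{lem:extend}
Let $i\notin J$. Suppose that $z$ flows from $\id$ to $c_J$ and that $\mu(z)\subseteq\lambda+V_J$. Then $z\in\overline{Tz'}$ for some $z'$ that flows from $\id$ to $c_{J\cup i}$ and has $\mu(z')\subseteq\lambda+V_{J\cup i}$.
\end{lem}
\begin{proof}
Write $c_{J\cup i}=s_\theta c_J$, where $\theta=c_{J\cap[i-1]}\alpha_i\in\alpha_i+V_J$, and put $z'=e_{-\theta}(1)z$. The weights of $z'$ are those of $z$, which lie on a face of $\mu(z')$, together with translates of them by positive multiples of $-\theta$. The limit of $z'$ onto that face is $z$.

Let $z$ flow along $f$. Without changing $f$ on $V_J$, we may take $f(\theta)=\epsilon$ to be positive and small. Then $f$ is maximized on $\mu(z')$ only at $\id$.

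No element of $\lambda+V_J+\theta$ is a weight of $L(\lambda)$, so $U_\theta$ fixes $z$. In the copy of $\mathfrak{sl}_2$ for $\theta$ we have $e_{-\theta}(1)=e_\theta(1)\,\dot s\,e_\theta(1)$, with $\dot s$ a representative of $s_\theta$. Thus $z'=e_\theta(1)\dot sz$. For small $\epsilon$, the functional $f\circ s_\theta=f-\epsilon\theta^\vee$ is minimized on $\mu(z)$ only at $c_J$. So $f$ is minimized on $\mu(\dot sz)$ only at $c_{J\cup i}$. The same holds on $\mu(z')$, because $e_\theta(1)$ only adds terms with larger values of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We show that
\[
\cfl_c\subseteq\PV_{\NC}\subseteq\bigsqcup_{u\in\NC}\Xc^u_{\NC}\subseteq\cfl_c .
\]
The first inclusion follows from Proposition~\ref{prop:flowNC}. For the second, let $z\in\PV_{\NC}\cap\Xc^u$. Then $\Pl_u(z)\ne0$, so $u\in\NC$. By Fact~\ref{fact:moment}(4), the nonzero coordinates of $z$ are indexed by roots in $\Cone(N(u))$. Since $N(u)$ is strongly closed, $z\in\Xc^u_{\NC}$.

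For the third, $z_u$ flows from $\id$ to $c_{\supp(u)}$. Repeated use of Lemma~\ref{lem:extend} gives a point $z$ flowing from $\id$ to $c$ with $z_u\in\overline{Tz}$. Hence $X^u_{\NC}\subseteq\overline{Tz}\subseteq\cfl_c$.

This point $z$ lies in some cell $\Xc^v_{\NC}$, and $\dim Tz=n$. So $v$ is fully supported and $\overline{Tz}=X^v_{\NC}$, which identifies the components. Finally, list $\NC$ by increasing length. Each initial union of cells is the intersection of $\cfl_c$ with a finite union of Schubert varieties, so it is closed.
\end{proof}

\begin{rem}\label{rem:nonreduced}
Take type $\mathrm A_3$ with $c=s_3s_2s_1$. The longest element $w_\circ$ is noncrossing, and $\beta=\alpha_2+\alpha_3$ is not in $N(w_\circ)$. The weight $w_\circ\lambda+\beta$ is not extremal. So every $\Pl_w$ with $w\ne w_\circ$ vanishes on the tangent vector to $U_\beta w_\circ B$ at $w_\circ B$. This vector is not tangent to $\Xc^{w_\circ}_{\NC}$, which is open in $\cfl_c$. Hence the equations of Theorem~\ref{thm:A} do not define a reduced scheme.
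\end{rem}

\section{Partial flag varieties}\label{sec:parabolic}

Fix $I\subseteq[n]$ and $P=P_I$. Call $u\in\NC$ \emph{$I$-minimal} if $s_\beta u\notin uW_I$ for all $\beta\in N(u)$, or equivalently if $N(u)\subseteq\Inv(uW_I)$. The main step toward Theorem~\ref{thm:B} is the following.

\begin{prop}\label{prop:unique}
A coset of $W_I$ contains at most one $I$-minimal element $u$. Moreover $\supp(u)$ indexes the simple roots occurring in $\lambda_I-u\lambda_I$.
\end{prop}
\begin{proof}
\textbf{Step 1: the support.}
Write $u=r_1\cdots r_k$ as in Lemma~\ref{lem:words}(1), so that $N^-_u=\{\beta_1,\dots,\beta_k\}$ as in \eqref{eq:word}. Telescoping gives
\[
\lambda_I-u\lambda_I=\sum_i\langle r_{i+1}\cdots r_k\lambda_I,\gamma_i^\vee\rangle\,\gamma_i=-\sum_i\langle u\lambda_I,\beta_i^\vee\rangle\,\gamma_i .
\]
By $I$-minimality, every positive root $\gamma_i$ has a positive coefficient here. So if $J$ indexes the simple roots occurring in this vector, then all $r_i$ lie in $W_J$, and $\supp(u)\subseteq J$. The reverse inclusion is clear.

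Now let $u,u'$ be $I$-minimal elements of one coset. They have the same support $J$. By Theorem~\ref{thm:N}(3) we may pass to $(W_J,c_J)$ and $I\cap J$, and so assume that both are fully supported.

\smallskip\noindent
\textbf{Step 2: a functional attached to the coset.}
Choose a functional $\xi$ with $\xi(\alpha_i)=0$ for $i\in I$ and $\xi(\alpha_i)>0$ otherwise. Its stabilizer is $W_I$. Define $f$ on $V$ to be $-u\xi$ on $V^-_u$ and $0$ on $V^+_u$. By $I$-minimality, $f$ is positive on $N^-_u$. For $\nu\in\EE$ we have $\nu-u\nu\in V^-_u$ and $u\nu-c\nu\in V^+_u$. Hence
\[
f(\nu-c\nu)=-(u\xi)(\nu-u\nu)=(\xi-u\xi)(\nu).
\]
Since $\Mov(c)=V$ and $u\xi=u'\xi$, the element $u'$ gives the same $f$. So $V'=\ker f$ contains both $V^+_u$ and $V^+_{u'}$. In particular $y=uc^{-1}$ and $y'=u'c^{-1}$ lie in $W'=W(V')$, which we equip with its $c$-simple generators.

\smallskip\noindent
\textbf{Step 3: minimal coset representatives.}
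Put $\eta=c\xi$. For a reduced word $v=r_1\cdots r_m$ in $W'$, with roots now denoted as in \eqref{eq:word} for $a=c$, we have $\eta-v\eta=\sum_i\eta(\gamma_i)\beta_i^\vee$. Here $\eta(\gamma_i)\ge0$ and $\langle c\lambda,\beta_i^\vee\rangle>0$. So $v$ fixes $\eta$ only if each $r_i$ does, and the stabilizer $W'_\eta$ is a standard parabolic subgroup of $W'$. Since $y\eta=u\xi=y'\eta$, it suffices to show that $y$ is the minimal representative of $yW'_\eta$. The same then holds for $y'$, and $u=u'$.

Suppose instead that $y$ has a reduced word whose last letter fixes $\eta$. This word gives a path from $u$ to $c$ with labels in $c\Phi^-\cap V'$. Its first step goes to $s_\beta u$, where $\beta\in D(c,u)$ and $s_\beta u\xi=u\xi$. Precede it by the path from $\id$ to $u$ with labels $N^-_u$. For small $\epsilon>0$ the whole path is $(f-\epsilon\,c\rho^\vee)$-positive. By Proposition~\ref{prop:path}, $s_\beta u\in\NC$ and $\lT(s_\beta u)=\lT(u)+1$. So $\beta\in V^+_u$ by Lemma~\ref{lem:split}, and thus $\beta\in N^+_u\subseteq N(u)$. As $s_\beta u\in uW_I$, this contradicts $I$-minimality.
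\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
\textbf{The paving.}
Let $x$ be a noncrossing coset and $u\in x\cap\NC$. If $u$ is not $I$-minimal, choose $\beta\in N(u)$ with $v=s_\beta u\in x$. Then $v<_Bu$, and $vB\in X^u_{\NC}$ by \eqref{eq:descend}. The group $U_{N(u)}\subseteq B$ preserves $X^u_{\NC}$, so $U_{N(u)}vB\subseteq\cfl_c\cap\Xc^v=\Xc^v_{\NC}$. Therefore
\[
\pi(\Xc^u_{\NC})=U_{N(u)}\,xP\subseteq\pi(\Xc^v_{\NC}).
\]
Repeating this, we arrive at an $I$-minimal element $u_x$, which does not depend on $u$ by Proposition~\ref{prop:unique}. So $u_x$ is the Bruhat minimum of $x\cap\NC$, and
\begin{equation}\label{eq:image}
\cfl^P_c\cap\Xc^x=\bigcup_{u\in x\cap\NC}U_{N(u)}\,xP=U_{N(u_x)}\,xP .
\end{equation}
Since $N(u_x)\subseteq\Inv(x)$, this is a coordinate subspace of \eqref{eq:cell}, and $\pi$ maps $\Xc^{u_x}_{\NC}$ isomorphically onto it. Its dimension $|\supp(u_x)|$ is given by Proposition~\ref{prop:unique}. These cells pave $\cfl_c^P$ once we know that it is closed, which follows from the equations.

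\smallskip\noindent
\textbf{The equations hold on $\cfl^P_c$.}
Let $z\in\cfl_c$. Since $\overline{T\pi(z)}=\pi(\overline{Tz})$, we have $\Pl_x(\pi(z))\neq0$ exactly when some vertex of $\mu(z)$ lies in $x$. Such an $x$ is noncrossing. Suppose that $\Pl_x\Pl_y$ is nonzero at $\pi(z)$ for an edge $\{x,y\}$. After possibly exchanging $x$ and $y$, we have $y=s_\beta x$ with $\beta\in\Inv(x)$. Choose vertices $u\in x$ and $v\in y$ of $\mu(z)$. Then $\beta\in D(\id,u)$, and $v\lambda_I-u\lambda_I$ is a positive multiple of $\beta$. By Lemma~\ref{lem:tangent}, $\beta$ lies in the tangent cone of $\mu(z)$ at $u$. That cone is spanned by roots $\gamma\in u\Phi^-$ with $s_\gamma u\in\NC$. Theorem~\ref{thm:N}(2) now gives $\beta\in N(u)$, so the edge is noncrossing.

\smallskip\noindent
\textbf{The equations cut out $\cfl^P_c$.}
Let $z\in\Xc^x$ satisfy the equations. Then $\Pl_x(z)\ne0$, so $x$ is noncrossing. If $\gamma\in\Inv(x)$ and $\Pl_{s_\gamma x}(z)\neq0$, then the edge $\{x,s_\gamma x\}$ is noncrossing. Hence $\gamma\in N(u)$ for some $u\in x\cap\NC$, and so $\gamma\in N(u_x)$ by \eqref{eq:image}. By Fact~\ref{fact:moment}(4) and strong closure, $z\in U_{N(u_x)}xP\subseteq\cfl^P_c$.
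\end{proof}

\section{Characterizing the components}\label{sec:components}

We now show that a functional determines at most one component of $\cfl_c$.

\begin{prop}\label{prop:disjoint}
If $z$ and $z'$ flow from $\id$ to $c$ along the same $f$, then $\mu(z)=\mu(z')$.
\end{prop}

The proof uses two lemmas. The first gives a path common to both polytopes, and the second lets us move it across two-dimensional faces.

\begin{lem}\label{lem:prefix}
If $\id$ and $c$ are vertices of $\mu(z)$, then $\id,\,s_1,\,s_1s_2,\dots,c$ is a path of edges of $\mu(z)$.
\end{lem}
\begin{proof}
Suppose that $a=s_1\cdots s_{j-1}$ is a vertex. By Lemma~\ref{lem:tangent}, the tangent cone at $a$ contains $c\omega_j-a\omega_j=-a\alpha_j$. This root spans an extreme ray of the larger cone $\Cone(a\Phi^-)$. So it is the direction of an edge, which ends at $as_j$.
\end{proof}

\begin{lem}\label{lem:two}
For fixed $a$ and $f$, a plane contains at most two roots $\beta\in a\Phi^+$ with $f(\beta)>0$ and $d_f(a,s_\beta a)=1$.
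\end{lem}
\begin{proof}
Among three such roots, one root $\beta$ is a positive combination of the other two, $\beta'$ and $\beta''$. The involution $\sigma=-s_\beta$ of the plane fixes $\beta$ and exchanges the two sides of $\RR\beta$. So the cones $\Cone(\beta,\sigma\beta'')$ and $\Cone(\beta,\beta')$ are nested. If the first is the smaller, put $\gamma=\beta''$, and otherwise put $\gamma=\beta'$. In both cases $\gamma$ and $\sigma\gamma$ lie in $\Cone(\beta',\beta'')$, so they lie in $a\Phi^+$ and are $f$-positive. Lemma~\ref{lem:dyer} gives $d_f(a,s_\beta a)>1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disjoint}]
We may assume that $n\ge2$ and, after a perturbation, that $f$ is constant on no edge of either polytope. A \emph{monotone path} is an $f$-positive path of edges from $\id$ to $c$. Every $f$-positive path of edges extends to one. By Proposition~\ref{prop:path} and a dimension count, the labels of a segment from $a$ to $b$ of a monotone path form a basis of $\Mov(ba^{-1})$. Hence each two-dimensional face is a quadrilateral, bounded by two $f$-positive paths with two steps each. A \emph{flip} replaces one of these sides by the other. Any two monotone paths in a polytope are connected by flips \cite{BKS}.

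Let $a,v,b$ be consecutive vertices of a monotone path in either polytope. By Proposition~\ref{prop:path} and Lemma~\ref{lem:split}, the edges at $v$ along which $f$ increases have directions in $V^-_v$, and the others have directions in $V^+_v$. So the tangent cone at $v$ is the direct sum of two pointed cones. It follows that $a,v,b$ is a side of a two-dimensional face. Let $a,v',b$ be its other side. The labels of the steps from $a$ to $v$ and to $v'$ lie in the plane $\Mov(ba^{-1})$, and both steps have $d_f=1$. By Lemma~\ref{lem:two}, $v'$ is determined by $a$, $v$, $b$ and $f$.

Thus a monotone path common to $\mu(z)$ and $\mu(z')$ has the same flips in both. Lemma~\ref{lem:prefix} supplies a common path, which is monotone because its labels form $D(\id,c)$. So the two polytopes have the same monotone paths, and hence the same vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
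By Theorem~\ref{thm:A} and Propositions~\ref{prop:flowNC} and~\ref{prop:cellflows}, $R_\psi$ is the union of the orbits $Tz_u$ with $u$ fully supported and $\psi\in K_u$. Since $u$ is the Bruhat-maximal vertex of $\mu(z_u)$, Proposition~\ref{prop:disjoint} shows that there is at most one such $u$. This proves (1).

The fixed points of $X^{wc}_w$ form the Bruhat interval $[w,wc]$. Multiplying a maximal chain of this interval by $w^{-1}$ gives a $w^{-1}\rho^\vee$-positive path from $\id$ to $c$. Hence $w^{-1}X^{wc}_w\subseteq\PV_{\NC}=\cfl_c$.

If $W$ is finite, each $K_u$ contains an open chamber, and so contains some $w^{-1}\rho^\vee$. Then $z_u\in w^{-1}(\Xc_w\cap\Xc^{wc})$, and equality holds.

Conversely, Lemma~\ref{lem:boolean} gives a point $z$ whose vertices are the subwords $v$ of $s_n\cdots s_1$. If $v$ has $m$ letters, then $\lT(cv)\le n-m$ and $\lT(cv^{-1}c^{-1})\le m$, so $cv\in\NC$. Thus $\dot cz\in\cfl_c$ for a representative $\dot c$ of $c$. If $\dot cz\in w^{-1}X^{wc}_w$, then $wcs_i\le_Bwc$ for every $i$. An element with every simple reflection as a descent exists only when $W$ is finite.
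\end{proof}

\section{Changing the Coxeter element}\label{sec:change}

\begin{proof}[Proof of Theorem~\ref{thm:D}(1)]
Conjugation by $w$ carries $\NC(W,c)$ to $\NC(W,c')$ and preserves the relation of differing by a reflection. For $w\in W_I$ it induces left multiplication by $w$ on $W/W_I$. So translation by $w$ matches the two systems of equations in Theorem~\ref{thm:B}.

Now let the diagram be a tree and $I=[n]\setminus r$. Coxeter elements correspond to orientations of the tree. Remove an edge, and let $J$ be the component not containing $r$. Then $c$ equals $c_Jc_{[n]\setminus J}$ or $c_{[n]\setminus J}c_J$. Conjugation by $c_J^{\mp1}\in W_I$ exchanges the two factors, which reverses that edge and no other. Hence all Coxeter elements are conjugate under $W_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(2)]
We use the classical topology, and the direct limit topology when $W$ is infinite. Conjugate Coxeter elements are connected by moves that send the first letter of a reduced word to the end \cite{EE}. So we may assume that $c'=scs$ for a simple reflection $s=s_i$. Take $I=\{i\}$. Then $\pi$ is the projectivization of a rank two subbundle of the trivial bundle with fiber $L(\omega_i)$. A Hermitian inner product on $L(\omega_i)$ gives a homeomorphism $\iota$ of $G/B$ that takes orthogonal complements in each fiber.

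Put $\mathcal A=\NC(W,c')$. By Theorem~\ref{thm:A},
\[
X_1\coloneqq\cfl_{c'}=\PV_{\mathcal A}\qquad\text{and}\qquad X_0\coloneqq s\cfl_c=\PV_{\mathcal As}.
\]
By part (1), both have image $Y=\cfl_{c'}^P$. Consider a coset $x=\{w,ws\}$. Over $\{\Pl_x=0\}$, both $\Pl_w$ and $\Pl_{ws}$ vanish identically. Over the translated big cell $\{\Pl_x\ne0\}$, the bundle is trivial and their zero sets are two disjoint sections.

Let $Z\subseteq Y$ be the closed set where $\Pl_x=0$ for all cosets $x\not\subseteq\mathcal A$. Both $X_0$ and $X_1$ contain $\pi^{-1}(Z)$. For $y\in Y\setminus Z$, some coset $x$ with $\Pl_x(y)\ne0$ meets $\mathcal A$ in exactly one element. So the fibers of $X_0$ and $X_1$ over $y$ are distinct points $\sigma_0(y)$ and $\sigma_1(y)$. Let $S_y$ be the segment from $\iota\sigma_0(y)$ to $\sigma_1(y)$ in the affine line $\pi^{-1}(y)\setminus\{\sigma_0(y)\}$, and put
\[
M=\pi^{-1}(Z)\cup\bigcup_{y\in Y\setminus Z}S_y .
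\]
We claim that the inclusions of $X_1$ and $\iota X_0$ into $M$ are homotopy equivalences.

By passing to a direct limit, it suffices to check this over a finite union of Schubert varieties of $G/P$. There the sections $\sigma_0,\sigma_1$ are continuous on $Y\setminus Z$, and all our spaces are compact and semialgebraic, hence triangulable. Their fibers over $Y$ are points, segments or $2$-spheres. A proper surjection of polyhedra with simply connected polyhedral fibers induces an isomorphism on fundamental groups \cite{Sm}, so both inclusions do as well. Each inclusion is also a homotopy equivalence on every fiber. By proper base change, it induces an isomorphism on cohomology with arbitrary local coefficients. Whitehead's theorem now proves the claim, and $\cfl_c\cong\iota X_0\simeq M\simeq\cfl_{c'}$.
\end{proof}

\appendix
\section{Rank two examples}\label{app}

In rank two, with $c=s_1s_2$, the set $\NC$ consists of $\id$, $c$ and all reflections.

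\begin{eg}
Let $W$ be infinite dihedral. The components of $\cfl_c$ are the Schubert surface $X^c$ and one surface for each nonsimple reflection $t$. By Lemma~\ref{lem:prefix}, the moment polygon of the latter is the quadrilateral with vertices $\id,s_1,c,t$. The reflections in the translated intervals $w^{-1}[w,wc]$ are $s_1$ and those whose reduced word begins with $s_2$. So the left side of \eqref{eq:old} misses the components for $t=s_1s_2s_1,\ s_1s_2s_1s_2s_1,\dots$.

For maximal $P$ every coset is noncrossing. Thus $\cfl^P_c$ meets a Schubert cell of dimension $\ell$ in an affine space of dimension $\min(\ell,2)$. This applies to the affine Grassmannian of $\mathrm{SL}_2$.
\end{eg}

\begin{eg}
Take type $\mathrm B_2$ with $\alpha_1=\epsilon_1-\epsilon_2$, $\alpha_2=\epsilon_2$ and $I=\{2\}$. Then $G/P$ is a quadric threefold, and its fixed points are indexed by $\pm\epsilon_1,\pm\epsilon_2$. All four cosets are noncrossing, and the only edge that is not noncrossing is $\{-\epsilon_1,-\epsilon_2\}$. So
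\[
\cfl^P_c=\{\Pl_{-\epsilon_1}\Pl_{-\epsilon_2}=0\}
\]
is a union of two quadric cones, paved by cells of dimensions $0,1,2,2$.
\end{eg}

\end{document}
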